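\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Mot}{\operatorname{\mathbf{Mot}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{Th}{Theorem}
\newtheorem{Coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
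\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Adjoints for pure motives beyond numerical equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn showed that, on numerical motives, extension of scalars along a primary field extension has isomorphic left and right adjoints. We determine what becomes of this theorem for homological and algebraic equivalence. For the first it is equivalent, in every characteristic, to the standard conjecture of Lefschetz type; over $\C$, the existence of a single adjoint already implies the standard conjectures. For the second it fails for every transcendental extension, and no adjoint exists unless the base field is algebraic over a finite field.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
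\tableofcontents

\section*{Introduction}

A field extension $f:k\to K$ and an adequate equivalence relation $\sim$ give a functor
\[f^*:\Mot_\sim(k)\to \Mot_\sim(K)\]
between categories of pure motives with rational coefficients. Its adjoints, when they exist, are the motivic form of Chow's $K/k$-trace and $K/k$-image. For numerical equivalence and $K/k$ primary, Kahn proved that both exist, are canonically isomorphic, commute with twists and preserve weights \cite[Th.~1]{kahn}. His proof rests on Jannsen's semisimplicity theorem \cite{jannsen}, which holds for no other relation. Two questions arise:
\begin{enumerate}
\item For which $\sim$ does $f^*$ have an adjoint?
\item When the two adjoints exist, are they isomorphic?
\end{enumerate}

For Chow motives, Kahn showed that there is no adjoint when $K$ is the function field of a curve over an algebraically closed field other than $\bar{\mathbf F}_p$ \cite[Th.~7.4]{kahn}. He left the intermediate relations open and singled out two of them: homological equivalence, and algebraic equivalence, for which he expected an obstruction from the Griffiths group. The case of $1$-motives has since been treated by Liu \cite{liu}, but I know of no later work on these two relations.

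Here are the results. Fix a characteristic $p\ge 0$ and a prime $l\ne p$. Homological equivalence refers to $l$-adic cohomology.

\begin{Th}\label{T1}
For homological motives in characteristic $p$, the following are equivalent.
\begin{enumerate}
\item[(i)] The standard conjecture of Lefschetz type holds for all smooth projective varieties over the prime field.
\item[(ii)] For every primary extension $K/k$, the functor $f^*$ has a left and a right adjoint. They are canonically isomorphic, commute with twists, and preserve weights and effectivity.
\item[(iii)] For one primary transcendental extension $K/k$, the functor $f^*$ has isomorphic left and right adjoints.
\item[(iv)] For one transcendental extension $K/k$, where $k$ has transcendence degree at least $4$ over the prime field, $f^*$ has a left or a right adjoint.
\end{enumerate}
\end{Th}

See Lemma \ref{l.split} and Theorems \ref{t.exist} and \ref{t.conv}. For $p>0$, condition (i) is not known to make homological motives semisimple, so that (ii) does not reduce to Kahn's theorem. The Tate conjecture implies (i), cf.\ \cite[\S 4]{milne}. It is therefore sufficient for the existence of the adjoints, a point left in doubt in \cite[\S 5.7]{kahn}.

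\begin{Th}\label{T2}
Let $K/k$ be any transcendental extension.

a) If $k$ is not algebraic over a finite field, then $f^*$ has neither a left nor a right adjoint modulo algebraic equivalence, or modulo any finer relation. The same is true for effective motives.

b) If $k$ is arbitrary and $K/k$ is primary, then $f^*$ does not have isomorphic left and right adjoints modulo algebraic equivalence.
\end{Th}

See Theorem \ref{t.alg}. The obstruction does lie in a Griffiths group. The hypothesis on $k$ in a) cannot be dropped without contradicting a conjecture of Beilinson (Remark \ref{r.finite}).

In characteristic $0$, the Lefschetz conjecture for all varieties is equivalent to the equality of homological and numerical equivalence \cite[\S 3]{kleiman}. Hence Kahn's theorem has a converse:

\begin{Coro}
Let $K/k$ be a primary transcendental extension in characteristic $0$, and let $\sim$ be rational, algebraic or homological equivalence. Then $f^*$ has isomorphic adjoints if and only if $\sim$ coincides with numerical equivalence. For $k=\C$, this is also the condition for one adjoint to exist.
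\end{Coro}

The last result concerns the relations lying between algebraic and homological equivalence.

\begin{Th}\label{T3}
Let $p=0$.

a) Suppose that $f^*$ has an adjoint for one relation finer than homological equivalence and one transcendental extension of $\C$. Then the Lefschetz conjecture holds.

b) Suppose that the Lefschetz conjecture holds and that Chow motives are finite-dimensional in the sense of Kimura and O'Sullivan. Then, modulo smash-nilpotence, $f^*$ has canonically isomorphic adjoints for every finitely generated primary extension.
\end{Th}

See Theorem \ref{t.conv} c) and Proposition \ref{p.nil}.
\bigskip

Sections \ref{s1} and \ref{s2} fix the notation and reduce the negative statements to the extension $\bar k(t)/\bar k$.

In Section \ref{s3}, the adjoints come from an algebraic projector onto the monodromy invariants. In characteristic $0$ this is essentially Andr\'e's deformation principle \cite[Th.~0.5]{andre}. In characteristic $p$, the closest earlier results I know are in \cite{andre2} and, for abelian schemes over complete curves, in \cite[Prop.~2.1]{milne}. Semisimplicity is replaced here by letting an ample class degenerate to a class coming from the base, a device used in Hodge theory by de Cataldo and Migliorini \cite{dcm}.

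Section \ref{s4} proves the converse. The induction along pencils is classical, see \cite{kleiman,ramon}. The main point is that the existence of the adjoints forces them to agree on the generic fibre of a pencil. For this I use a second pencil, on the square of the total space, and spread out cycles from its generic base locus in the manner of Voisin \cite{voisin}.

Section \ref{s5} treats algebraic equivalence by the $l$-adic form of Griffiths' method, cf.\ \cite[XX]{sga7}. Griffiths groups were used to rule out other adjoints, between triangulated categories of motives, by Ayoub and Barbieri-Viale \cite{abv} and by Totaro \cite{totaro}.

Two things are not achieved. I do not know whether the hypothesis on $k$ in Theorem \ref{T1} (iv) is needed; there is none in (iii). Nor do I prove that numerical equivalence is the only relation of any kind for which Kahn's theorem holds. By Theorems \ref{T1} and \ref{T3}, such a statement would deduce the equality of homological and numerical equivalence from the Lefschetz conjecture in characteristic $p$. In characteristic $0$ it would amount to deducing Voevodsky's nilpotence conjecture from the conjectures in Theorem \ref{T3} b).

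\section{Notation and conventions}\label{s1}

\subsection{} All fields have characteristic $p$, and $G_k$ is the absolute Galois group of $k$. An extension $K/k$ is \emph{primary} if $k$ is separably closed in $K$, and \emph{transcendental} if it is not algebraic.

Cycles have rational coefficients. A \emph{relation} is an adequate equivalence relation $\sim$, given over every field, such that $\alpha\sim 0\iff\alpha_K\sim 0$ for every homomorphism $k\to K$. Rational, algebraic, smash-nilpotent, homological and numerical equivalence are relations, each finer than the next. The word ``finer'' allows equality.

\subsection{} Motives are contravariant, with $h(\P^1)=\un\oplus\un(-1)$. The effective motives are the direct summands of the $h(X)$. The categories of \cite{kahn} are the opposite ones, so that left and right are interchanged. I write $N_K=f^*N$ and call such a motive \emph{constant}. The right and left adjoints of $f^*$ are denoted by $f_*$ and $f_\sharp$. On $\Mot_\sim$ they are exchanged by duality, so one exists if and only if the other does.

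\subsection{}\label{s.B} Let $H(X)=H^*(X_{\bar k},\Q_l)$. Tate twists in cohomology are omitted until Section \ref{s5}. The functor $H$ is faithful on $\Mot_{\hom}(k)$. A linear map is \emph{algebraic} if it is induced by a correspondence; $e^t$ is the transpose of $e$.

Let $Y$ be smooth projective of dimension $n$. An operator $N$ of degree $2$ on $H(Y)$ which satisfies hard Lefschetz belongs to a unique $\mathfrak{sl}_2$-triple whose semisimple element is $a-n$ on $H^a(Y)$. Write $\Lambda(N)$ for its lowering operator. The Lefschetz conjecture $B(Y)$ says that $\Lambda(L)$ is algebraic for an ample class $L$. I use the following facts from \cite[\S 2]{kleiman}.
\begin{itemize}
\item $B(Y)$ does not depend on $L$.
\item It holds if and only if, for each $a<n$, some correspondence induces the inverse of $L^{n-a}:H^a(Y)\to H^{2n-a}(Y)$.
\item It implies that correspondences of degree $0$ on $Y$ have rational characteristic polynomials on each $H^a(Y)$.
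\end{itemize}

\subsection{}\label{s.ext} The following standard facts hold for $\Mot_\sim$ and $\Mot_\sim^\eff$.
\begin{enumerate}
\item[(E1)] Extension of scalars is faithful. Objects and morphisms over $K$ are defined over finitely generated subextensions.
\item[(E2)] It is an equivalence for a purely inseparable extension \cite[Prop.~1.7.2]{ks}. It is fully faithful for a purely transcendental one, by homotopy invariance of Chow groups. If $\sim$ is coarser than algebraic equivalence, it is fully faithful for every primary extension \cite[Prop.~5.5]{kahn}.
\item[(E3)] For $g:k\to k'$ finite separable, viewing $k'$-varieties as $k$-varieties gives a functor $g_*$ adjoint to $g^*$ on both sides \cite[\S 4]{kahn}. Every $M$ is a direct summand of $g^*g_*M$.
\item[(E4)] For $K/k$ finitely generated, $\Hom(M,N)\to\Hom(M_K,N_K)$ has a retraction $r$, natural in $M$ and $N$.
\end{enumerate}
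For (E4), one reduces by (E2) to a finite separable extension and takes the push-forward of cycles divided by the degree. In cohomology this is the average of the Galois conjugates. In particular, a $G_k$-invariant class which becomes algebraic over an extension of $k$ is algebraic, and $B(Y)\iff B(Y_K)$.

\section{Generalities on adjoints}\label{s2}

\begin{lemma}\label{l.spread}
Let $\sX$ be a smooth projective $k$-variety mapping onto an integral projective variety $S$ with function field $K$. Suppose that the generic fibre $X$ is smooth, and let $j:X\to\sX_K$ be the inclusion.

a) Every morphism $N_K\to h(X)$ has the form $j^*\phi_K$, and every morphism $h(X)\to N_K$ has the form $\psi_Kj_*$, with $\phi,\psi$ defined over $k$.

b) Let $k$ be algebraically closed and let $(\sX',S',X',j')$ be a second such datum. Every correspondence from $X'$ to $X$ over $k(S'\times S)$ has the form $j^*\alpha j'_*$, with $\alpha$ defined over $k$.
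\end{lemma}

\begin{proof} A cycle on the generic fibre of $Y\times\sX\to S$, or of $\sX'\times\sX\to S'\times S$, is the restriction of its closure.
\end{proof}

\begin{lemma}\label{l.proj}
Let $\sC\subset \Mot_\sim(k)$ be a full subcategory, $A\in\sC$ and $u:A_K\to M$ a morphism. Suppose that, for $N\in\sC$, every morphism $N_K\to M$ has the form $u\phi_K$. If $N\mapsto\Hom(N_K,M)$ is representable on $\sC$, there is an idempotent $e\in\End(A)$ such that
\[ue_K=u,\qquad u\phi_K=0\Rightarrow e\phi=0\quad(\phi:N\to A,\ N\in\sC).\]
\end{lemma}

\begin{proof} Let $\epsilon:Q_K\to M$ be universal. Write $u=\epsilon a_K$ and $\epsilon=ub_K$. Then $ab=1$, and $e=ba$ has both properties.
\end{proof}

\begin{defn} The functor $f^*$ is \emph{split} if it has a right adjoint and all the counits $\epsilon_M:f^*f_*M\to M$ are split monomorphisms.
\end{defn}

\begin{lemma}\label{l.split}
Suppose that $f^*$ is fully faithful on $\Mot_\sim(k)$. Then it has isomorphic left and right adjoints if and only if it is split. In this case the canonical morphism $f_*\to f_\sharp$, deduced from $f^*f_*\to \mathrm{Id}\to f^*f_\sharp$, is an isomorphism.
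\end{lemma}

\begin{proof} By full faithfulness $f_*(\epsilon_M)$ is invertible. If $f_*\simeq f_\sharp$, so is $f_\sharp(\epsilon_M)$. This means that the composite $f^*f_*M\to M\to f^*f_\sharp M$ is invertible, so $\epsilon_M$ is split.

Conversely, if $f^*$ is split, then $M=f^*f_*M\oplus M'$ with $f_*M'=0$. We also have $f_*(M'^\vee)=0$: otherwise $M'^\vee$, hence $M'$, would have a nonzero constant summand. So there is no nonzero morphism, in either direction, between $M'$ and a constant motive. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{l.red}
Let $K/k$ be transcendental. If $f^*$ has a right adjoint (resp.\ has a left adjoint, resp.\ is split), the same holds for the extension $\bar k(t)/\bar k$. This is also true for effective motives.
\end{lemma}

\begin{proof} I treat right adjoints; for left adjoints, reverse the arrows. Choose $t\in K$ transcendental over $k$. Let $M$ be a motive over $k(t)$ and $R=f_*(M_K)$. The counit $R_K\to M_K$ is defined over a finitely generated extension $K_1\subset K$ of $k(t)$. In
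\[\Hom(N,R)\to\Hom(N_{K_1},M_{K_1})\to\Hom(N_K,M_K)\]
the composite is bijective and the second map is injective, so the first is bijective. By (E4), the functor $N\mapsto\Hom(N_{k(t)},M)$ is a direct summand of $\Hom(-,R)$. It is therefore represented by a direct summand $Q$ of $R$, and its counit $\epsilon$ becomes over $K$ the restriction to $Q$ of the counit of $R$. If the latter has a retraction, so does $\epsilon$, by (E1) and (E4).

We may thus assume $K=k(t)$, and $k$ perfect by (E2). For $g:k\to k'$ finite and $N'$ over $k'$, (E3) gives
\[\Hom(N'_{k'(t)},M_{k'(t)})=\Hom((g_*N')_{k(t)},M)=\Hom(g_*N',Q)=\Hom(N',Q_{k'}).\]
In the limit, the adjoint for $\bar k(t)/\bar k$ is defined at $M_{\bar k(t)}$, with counit $\epsilon_{\bar k(t)}$. Every motive over $\bar k(t)$ is a direct summand of such a motive, and both properties pass to direct summands.
\end{proof}

\section{Existence of adjoints}\label{s3}

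\subsection{The class of a fibre}\label{s3.1} Let $k$ be algebraically closed. Let $\pi:\sX\to S$ be a surjective morphism, with $\sX$ smooth, projective and connected of dimension $n$, and $S$ integral and projective of dimension $d\ge1$. Let $\eta$ be the pull-back of a hyperplane class of $S$, let $L$ be an ample class on $\sX$, and put $F=\eta^d$. We view these classes as operators on $H(\sX)$.

I use the decomposition theorem and the hard Lefschetz theorems of \cite[5.3.8, 5.4.5, 5.4.10]{bbd}, which pass from finite fields to $k$ by the specialisation argument of \cite[\S 6]{bbd}. After extending coefficients to $\bar\Q_l$, which is harmless below, they give
\[R\pi_*\bar\Q_l[n]\simeq\bigoplus_b P_b[-b],\qquad H(\sX)=\bigoplus_{a,b}H^{a,b},\quad H^{a,b}=H^a(S,P_b),\]
with $P_b$ semisimple perverse sheaves, and isomorphisms
\begin{equation}\label{eq.hl}
L^b:P_{-b}\xrightarrow{\sim}P_b,\qquad \eta^a:H^{-a,b}\xrightarrow{\sim}H^{a,b}
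\end{equation}
for $b\ge0$ and $a\ge 0$ respectively. The space $H^{a,b}$ lies in degree $n+a+b$ and is zero for $|a|>d$.

Let $K=k(S)$, let $X'$ be the generic fibre of $\pi$, which need not be smooth, and let $\rho:H(\sX)\to H(X')$ be the restriction.

\begin{lemma}\label{l.inv} We have $\IM\rho=H(X')^{G_K}$ and $\Ker\rho=\Ker F$.
\end{lemma}

\begin{proof} It suffices to consider one simple summand $P$ of some $P_b$. On $H^*(S,P)$, both $\rho$ and $F$ vanish outside degree $-d$. If $P$ is the intersection complex of $S$ with constant coefficients, $\rho$ maps $H^{-d}(S,P)$ isomorphically onto the generic stalk, and $F$ is injective on it by \eqref{eq.hl}. Otherwise $H^{-d}(S,P)=0$ and the generic stalk has no invariants.
\end{proof}

\begin{prop}\label{p.reg} If $B(\sX)$ holds, there is an algebraic $\gamma$ of degree $-2d$ such that $F\gamma F=F$.
\end{prop}

\begin{proof} There are no negative extensions between perverse sheaves. Hence $L=\sum_{m\ge0}L_m$, where $L_m$ maps $H^{a,b}$ to $H^{a+m,b+2-m}$ and commutes with $\eta$. For $z\ne0$, let $g_z$ be multiplication by $z^b$ on $H^{a,b}$. It commutes with $\eta$, and
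\[N_z:=g_z^{-1}(\eta+z^2L)g_z=\eta+\sum_{m\ge0}z^mL_m.\]
The right-hand side makes sense at $z=0$.

By \eqref{eq.hl}, $\eta$ with the grading $a$, and $L_0$ with the grading $b$, extend to $\mathfrak{sl}_2$-triples. Call their lowering operators $\Lambda'$ and $\Lambda''$. An operator which commutes with the raising operator and the grading of a triple commutes with its lowering operator, so the two triples commute. Thus $N_0$ satisfies hard Lefschetz and $\Lambda(N_0)=\Lambda'+\Lambda''$. For $m<d$ the operator $F\Lambda'^mF$ raises $a$ by more than $2d$, so it is zero. Since $F$ is nonzero only on the lowest weight $a=-d$, we get
\[F\Lambda(N_0)^dF=F\Lambda'^dF=(d!)^2F.\]

Hard Lefschetz is a Zariski open condition on $N$. On this open set $\Lambda(N)$ is a regular function of $N$, being the unique solution of a linear system. By semicontinuity, $F\Lambda(N_z)^dF$ has the same rank as $F$ for all but finitely many $z$. Choose such a $z\in\Q^\times$. The class $\eta+z^2L$ is ample, so $\Lambda=\Lambda(\eta+z^2L)$ is algebraic. Conjugating by $g_z$, we see that $F\Lambda^dF$ has the same rank as $F$.

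Thus $w=F\Lambda^d$ restricts to an automorphism of $\IM F$. By \S\ref{s.B} and Cayley--Hamilton, the inverse of this automorphism is induced by $q(w)$ for some polynomial $q$ with rational coefficients. Take $\gamma=\Lambda^dq(w)$.
\end{proof}

\subsection{The fixed part} Keep $k$, $S$ and $K$, and let $X$ be a connected smooth projective $K$-variety. Apply de Jong's theorem \cite[Th.~4.1]{dj} to a projective model of $X$ over $S$. We obtain $\pi:\sX\to S$ as in \S\ref{s3.1} and a generically finite $K$-morphism $g:X'\to X$, of degree $m>0$ say.

\begin{prop}\label{p.fix} If $B(\sX)$ holds, there is a projector $e_X$ of $h(X)$ in $\Mot_{\hom}(K)$ which factors through $h(\sX)_K$ and has image $H(X)^{G_K}$.
\end{prop}

\begin{proof} The push-forward of $[X']$ to $\sX_K\times_KX$ defines morphisms
\[u:h(\sX)_K\to h(X),\qquad v:h(X)\to h(\sX)_K(d),\]
with $\langle uy,x\rangle=\langle y,vx\rangle=\int_{X'}\rho(y)\cdot g^*x$. Over the open subset where $S$ is smooth and $\pi$ is flat, all fibres have class $F/\delta$, where $\delta=\deg S$. The projection formula therefore shows that
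\[\rho(y)=g^*x\quad\Longrightarrow\quad uy=mx,\quad vx=Fy/\delta.\]

Put $e_X=(\delta/m)\,u\gamma v$, with $\gamma$ as in Proposition \ref{p.reg}. Its image consists of invariants, since $G_K$ acts trivially on $H(\sX)$. If $x$ is invariant, then $g^*x=\rho(y)$ for some $y$ by Lemma \ref{l.inv}. As $\gamma Fy-y$ lies in $\Ker F=\Ker\rho\subset\Ker u$, we find $e_Xx=u\gamma Fy/m=uy/m=x$.
\end{proof}

\begin{cor}\label{c.B} If the Lefschetz conjecture holds for all varieties over one field of characteristic $p$, it holds over every field of characteristic $p$.
\end{cor}

\begin{proof} By \S\ref{s.ext}, it suffices to pass from an algebraically closed field $k$ to $K=k(S)$. Let $Y/K$ be polarised; we may take it geometrically connected. Let $X=Y\times Y$ and let $x\in H(X)$ be the class of the lowering operator of $Y$. It is invariant, so $x=(\delta/m)\,u\gamma vx$, and it is enough to show that $vx\in H(\sX)$ is algebraic. Spread out $Y$, its polarisation and $v$ over a dense open subset of $S$. For a $k$-point $s$ of this subset we have $vx=v_sx_s$, which is algebraic by $B(Y_s)$.
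\end{proof}

\subsection{Homological motives}

\begin{thm}\label{t.exist} Assume the Lefschetz conjecture over the prime field, and let $K/k$ be primary. Then $f^*:\Mot_{\hom}(k)\to\Mot_{\hom}(K)$ is split. The functor $f_*\simeq f_\sharp$ commutes with twists and preserves weights and effectivity. If $K/k$ is finitely generated, then
\[H(f_*M)=H(M)^{\Gamma},\qquad \Gamma=\Gamma_K=\Ker(G_K\to G_k).\]
\end{thm}

\begin{proof} By Corollary \ref{c.B} the conjecture holds over $\bar k$. By (E2) we may assume $k$ perfect, so that $K/k$ is regular.

Suppose first that $K/k$ is finitely generated, and let $X$ be smooth projective over $K$. Proposition \ref{p.fix}, applied to the components of $X_{K\bar k}$, gives a projector onto $H(X)^\Gamma$. It is defined over $Kk'$ for some finite Galois extension $g:k\to k'$, and it factors through $A'_{Kk'}$ with $A'$ effective over $k'$. Its conjugates are projectors with the same image. Their average is again such a projector. It is defined over $K$, and by (E3) it factors through $A_K$, where $A=g_*A'$.

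Composing on both sides with an idempotent and twisting, we obtain for any $M$ a projector onto $H(M)^\Gamma$ of the form $\alpha\beta$, with $\beta:M\to A_K$ and $\alpha:A_K\to M$. Here $A$ is effective if $M$ is. The idempotent $(\beta\alpha)^2$ of $A_K$ is defined over $k$ by (E2); let $N\subset A$ be its image. Then
\[M\simeq N_K\oplus M',\qquad H(M')^\Gamma=0.\]
No nonzero morphism goes from a constant motive to $M'$. Hence $f_*M=N$ and the counit is split.

In general, $M$ is defined over a finitely generated subextension $K_1$. Enlarge $K_1$ so that $\dim H(M)^{\Gamma_{K_1}}$ is maximal, and decompose $M$ over $K_1$ as above. Then $M'$ acquires no invariants over any larger finitely generated subextension, and the same conclusion follows from (E1).

Twists are autoequivalences commuting with $f^*$, so they commute with $f_*$. Weights are preserved because $(f_*M)_K$ is a direct summand of $M$.
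\end{proof}

\subsection{Smash-nilpotence} For finite-dimensional Chow motives, homologically trivial endomorphisms are nilpotent, and morphisms between motives of opposite parities are smash-nilpotent \cite[7.5, 6.1]{kimura}.

\begin{prop}\label{p.nil} Let $p=0$. Assume the Lefschetz conjecture, and that all Chow motives are finite-dimensional. Then $f^*$ is split modulo smash-nilpotence for every finitely generated primary extension $K/k$.
\end{prop}

\begin{proof} A composite of split functors is split, so we may assume that $K$ is the function field of a smooth projective curve $S$. By nilpotence, the decomposition $M=N_K\oplus M'$ above lifts to Chow motives. In view of (E2), it remains to show that all morphisms from constant motives to $M'$ are smash-nilpotent. We may assume that $M'=(X,q)$ is even or odd. Let $\sX\to S$ be a smooth projective model of $X$. By Lemma \ref{l.spread}, it suffices to treat $u=qj^*:h(\sX)_K\to M'$.

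The closure of $q$ in $\sX\times_S\sX$ gives $\tilde q\in\End(h(\sX))$ with $j^*\tilde q=qj^*$. Choose a dense affine open $U\subset S$ over which $\sX$ is smooth and $\tilde q$ is a relative projector. Let $\phi:A\to h(\sX)$ be the sum of
\begin{itemize}
\item the morphism $1-\tilde q$;
\item the Gysin morphisms from resolutions of the components of $\sX-\sX_U$;
\item the inclusion of the part of $h(\sX)$ of parity opposite to that of $M'$.
\end{itemize}
The first two are killed by $u$, so $u\phi_K$ is smash-nilpotent.

Since $H(M')$ has no geometric invariants, the image of $\tilde q$ on $H(\sX_U)$ is $H^1(U_{\bar k},H(M'))$, whose parity is opposite to that of $M'$. So if $x\in H(\sX)$ has the parity of $M'$, then $\tilde qx$ vanishes on $\sX_U$, and lies in the image of the Gysin morphisms \cite[8.2.8]{hodge3}. Thus $H(\phi)$ is surjective. Our hypotheses make $\Mot_{\hom}(k)$ semisimple, so $\phi$ has a section there. By nilpotence it has one as a morphism of Chow motives. Hence $u$ is smash-nilpotent.
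\end{proof}

\section{From adjoints to the Lefschetz conjecture}\label{s4}

\begin{thm}\label{t.conv} Let $\sim$ be finer than homological equivalence, let $K/k$ be transcendental, and suppose that $f^*$ has a right adjoint on $\Mot_\sim$. Then the Lefschetz conjecture holds in characteristic $p$ in each of the following cases:

a) $f^*$ is split;

b) $\sim$ is homological equivalence, and $k$ has transcendence degree at least $4$ over the prime field;

c) $k=\C$.
\end{thm}

By Lemma \ref{l.red}, we assume throughout this section that $k$ is algebraically closed and $K=k(t)$. Let $k_0\subset k$ be the algebraic closure of the prime field. By Corollary \ref{c.B}, it suffices to prove the conjecture over $k_0$.

\subsection{Pencils} Let $Y/k_0$ be smooth, projective and connected of dimension $n\ge2$, with a very ample class $L$. Choose a pencil of hyperplane sections with smooth base locus $Z$ of codimension $2$ and with a smooth member $X_0$. Let $\pi:\sX\to\P^1$ be the blow-up of $Y$ along $Z$, let $X$ be its generic fibre, and let
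\[\kappa:Z\to X_0,\qquad \iota:X_0\to Y,\qquad i:X_0\to\sX\]
be the inclusions. We have $h(\sX)=h(Y)\oplus h(Z)(-1)$ and $i^*(y,z)=\iota^*y+\kappa_*z$ \cite[XVIII, 5.1.1]{sga7}. In cohomology $F=i_*i^*=j_*j^*$. By Lemma \ref{l.inv} and smooth base change,
\begin{equation}\label{eq.ker}
\Ker F=\Ker j^*=\Ker i^*.
\end{equation}

\begin{prop}\label{p.pencil} Suppose that $B(X_0)$ holds and that $F\gamma F=F$ for some algebraic $\gamma$ of degree $-2$. Then $B(Y)$ holds.
\end{prop}

\begin{proof} By \eqref{eq.ker} we have $i^*\gamma F=i^*$. For $0\le a\le n-1$, we construct by induction algebraic maps of degree $0$
\[\sigma_a:H(\sX)\to H(Y),\qquad \tau_a:H(X_0)\to H(Y)\]
such that $\iota^*\sigma_a=i^*$ on $H^a(\sX)$ and $\tau_a\iota^*=1$ on $H^a(Y)$.

For $a\le 1$, put $\sigma_a(y,z)=y$. For $a\ge2$, let $\lambda$ be an algebraic left inverse of $L$ on $H^{a-2}(X_0)$, which exists by $B(X_0)$, and put
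\[\sigma_a(y,z)=y+L\tau_{a-2}\lambda\kappa_*z.\]
By weak Lefschetz, any $z\in H^{a-2}(Z)$ has the form $\kappa^*\iota^*y'$. Then $\kappa_*z=L\iota^*y'$ and $\sigma_a(y,z)=y+Ly'$, which gives $\iota^*\sigma_a=i^*$. Now put $\tau_a=\sigma_a\gamma i_*$. For $y\in H^a(Y)$,
\[\iota^*\tau_a\iota^*y=i^*\gamma F(y,0)=\iota^*y,\]
and $\iota^*$ is injective in degree $a$. This completes the construction.

Let $a<n-1$, and let $\theta$ be an algebraic inverse of $L^{n-1-a}$ on $H^a(X_0)$. Then $\tau_a$ is inverse to $\iota^*$ in degree $a$, so $\tau_a\theta\tau_a^t$ is inverse to $L^{n-a}=\iota_*L^{n-1-a}\iota^*$.

Let $a=n-1$. By transposition, $\sigma_a^t\iota_*=i_*$ on $H^{n-1}(X_0)$. So on $H^{n-1}(Y)$ we have
\[\sigma_a\gamma\sigma_a^tL=\sigma_a\gamma i_*\iota^*=\tau_a\iota^*=1.\]
We conclude by \S\ref{s.B}.
\end{proof}

The conjecture is known for curves. By induction on $n$, Theorem \ref{t.conv} is thus reduced to the construction of $\gamma$. By \S\ref{s.ext}, it is enough to construct it over $k$.

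\begin{proof}[Proof of Theorem \ref{t.conv} a)] Let $\epsilon$ be the counit at $h(X)$ and $\lambda$ a retraction of it. By Lemma \ref{l.spread} a), $\epsilon\lambda=j^*\gamma j_*$ for some $\gamma$ defined over $k$. Since $j^*$ factors through $\epsilon$, we have $j^*\gamma j_*j^*=j^*$. Hence $F\gamma F=F$.
\end{proof}

From now on we are in case b) or c).

\subsection{Splitting the kernel}

\begin{lemma}\label{l.ker} There is an algebraic projector $e_0$ of $H(\sX)$, of degree $0$, with kernel $\Ker F$.
\end{lemma}

\begin{proof} Apply Lemma \ref{l.proj} to $j^*:h(\sX)_K\to h(X)$, and let $e_0$ be the resulting idempotent. In cohomology $\Ker e_0\subset\Ker i^*$. By \eqref{eq.ker}, we must prove equality.

\emph{Case b).} Let $Q$ be the image of $e_0$ and $w:Q\to h(X_0)$ the restriction of $i^*$. By \eqref{eq.ker} and Lemma \ref{l.proj}, $w$ is a monomorphism of $\Mot_{\hom}(k)$. In a rigid category, tensoring with an object preserves monomorphisms. So all the $w^{\otimes m}$ are monomorphisms.

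Suppose that $H(w)$ is not injective, and let $(a|b)$ be the dimension of its image as a super vector space. Consider the rectangular diagram with $a+1$ rows and $b+1$ columns, and let $m$ be its size. Its Schur functor kills this image, but not the strictly larger space $H(Q)$ \cite[Cor.~1.9]{tens}. The corresponding idempotent of $Q^{\otimes m}$ is then nonzero and killed by $w^{\otimes m}$, a contradiction. (This use of Schur functors is in the spirit of \cite{osullivan}.)

\emph{Case c).} Let $e_0$ be defined over a finitely generated extension $k_1$ of $k_0$, and choose $s\in\C$ transcendental over $k_1$. Let $i_s$ be the inclusion of the fibre over $s$. This fibre is disjoint from the generic fibre, so $j^*i_{s*}=0$. Hence $e_0i_{s*}=0$, that is, $i_s^*e_0^t=0$ modulo $\sim$. Through the isomorphism $k_1(t)\simeq k_1(s)$ this reads $j^*e_0^t=0$. Lemma \ref{l.proj} now gives $e_0e_0^t=0$.

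In Betti cohomology, $I=\IM e_0^t=(\Ker e_0)^\perp$ is therefore a totally isotropic Hodge substructure, with $\IM i_*\subset I\subset\Ker i^*$. The quotient $\Ker i^*/\IM i_*$ is represented by the classes $(y,z)$ of degree $n$ with $Ly=0$ and $\kappa_*z=0$, cf.\ \cite[XVIII, \S 5]{sga7}. These classes are killed by $L$ and by $F$, so they are primitive for the ample class $L+F$. Up to sign, the cup product thus polarises the quotient, which has no nonzero isotropic Hodge substructure. So $I=\IM i_*$ and $\Ker e_0=\Ker i^*$.
\end{proof}

\subsection{A second pencil} Let $\sT=\sX\times\sX$, with the operators $F_1=F\otimes1$ and $F_2=1\otimes F$.

\begin{lemma}\label{l.square} There are algebraic operators $\beta_1,\beta_2$ of degree $-2$ on $H(\sT)$ such that
\[F_1F_2=(F_1\beta_1+F_2\beta_2)F_1F_2.\]
\end{lemma}

\begin{proof} Choose $s_1,\dots,s_4\in k$ algebraically independent over $k_0$, and put $k'=k_0(s_1,\dots,s_4)$. Let $g:D\to\sT_{k'}$ and $g':D'\to\sT_{k'}$ be the fibres of $\pi\times\pi$ over $(s_1,s_2)$ and $(s_3,s_4)$. They are smooth, and in cohomology
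\[g_*g^*=g'_*g'^*=F_1F_2.\]
Let $\sW$ be the blow-up of $\sT_{k'}$ along $D\sqcup D'$. Then
\begin{equation}\label{eq.W}
h(\sW)=h(\sT)\oplus h(D)(-1)\oplus h(D')(-1).
\end{equation}
Denote by $\nu,\nu'$ the inclusions of the last two summands: pull-back to the exceptional divisor, followed by push-forward.

The curves of bidegree $(1,1)$ through the two chosen points form a pencil on $\P^1\times\P^1$, which defines a morphism $\sW\to\P^1$. Its generic fibre $W$ is the inverse image in $\sT$ of the graph of a homography. This homography sends no critical value of $\pi$ to a critical value, because a $k_0$-point of $\P^1\times\P^1$ lies on only one member of the pencil. Hence $W$ is smooth.

Let $j_W$ be the inclusion of $W$ in $\sW$. The morphisms $j_W^*\nu$ and $j_W^*\nu'$ are the Gysin morphisms of the divisors $D,D'\subset W$. These divisors are two fibres of a projection $W\to\P^1$, so they are linearly equivalent. Therefore
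\[j_W^*(\nu g^*-\nu'g'^*)=0\]
modulo rational equivalence. Let $\Phi:H(\sW)\to H(\sT)$ be restriction to $W$ followed by push-forward. Its components on \eqref{eq.W} are $F_1+F_2$, $g_*$ and $g'_*$. Lemma \ref{l.proj}, applied to $j_W^*$, gives a correspondence $e$ on $\sW_k$ such that, in cohomology,
\[\Phi e=\Phi,\qquad e\nu g^*=e\nu'g'^*.\]
By (E1) and (E4), these two equations also have a solution $e$ defined over $k'$.

Consider the components $a:h(D)(-1)\to h(\sT)$, $b:h(D')\to h(D)$ and $b':h(D)\to h(D')$ of $e$. By the second equation, the three components of $e\nu g^*$ are $ag^*$, $bg'^*$ and $b'g^*$. By the first,
\[F_1F_2=\Phi\nu g^*=\Phi e\nu g^*=(F_1+F_2)ag^*+g_*bg'^*+g'_*b'g^*.\]

Now $D$ and $D'$ are independent generic fibres of $\sT\to\P^1\times\P^1$ over $k_0$. Moreover $a$ is defined over $k_0(s_1,s_2)$ by (E2). So Lemma \ref{l.spread} gives correspondences $\alpha,\alpha_1,\alpha_2$ on $\sT$ with
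\[a=\alpha g_*,\qquad b=g^*\alpha_1g'_*,\qquad b'=g'^*\alpha_2g_*.\]
Substituting, we obtain
\[F_1F_2=\bigl((F_1+F_2)\alpha+F_1F_2(\alpha_1+\alpha_2)\bigr)F_1F_2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.conv} b) and c)] We work in $\Mot_{\hom}(k)$. Put $Q=(\sX,e_0)$ and $Q'=(\sX,e_0^t)(1)$. Since $F^t=F$, we have $H(Q')=(\Ker F)^\perp=\IM F$. Thus $F$ induces a morphism
\[c:Q\to Q'\]
which is bijective in cohomology and equal to its own dual up to a twist. It suffices to prove that $c$ is an isomorphism of motives, for then $\gamma=c^{-1}e_0^t$ satisfies $F\gamma F=F$.

Let $C$ be the two-term complex $Q\to Q'$. Its tensor square is
\[Q\otimes Q\xrightarrow{d^0}(Q\otimes Q')\oplus(Q'\otimes Q)\xrightarrow{d^1}Q'\otimes Q'.\]
We have $H(Q'\otimes Q')=\IM F_1F_2$. On this space, Lemma \ref{l.square} gives
\[1=(c\otimes1)(e_0\otimes e_0^t)\beta_1+(1\otimes c)(e_0^t\otimes e_0)\beta_2.\]
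So $d^1$ is a split epimorphism. By duality, $d^0$ is a split monomorphism. Hence $C\otimes C$ is the sum of a contractible complex and a single motive placed in the middle degree. This motive has no cohomology, because $H(C)$ is acyclic, so it is zero.

Thus $C\otimes C$ is contractible. Bounded complexes of motives form a rigid tensor category, so $C$ is a retract of $C\otimes C^\vee\otimes C$. Therefore $C$ is contractible, which means that $c$ is invertible.
\end{proof}

\section{Non-existence of adjoints}\label{s5}

\begin{thm}\label{t.alg} Let $\sim$ be finer than algebraic equivalence and let $K/k$ be transcendental.

a) If $k$ is not algebraic over a finite field, $f^*$ has no left or right adjoint, either on $\Mot_\sim$ or on $\Mot_\sim^\eff$.

b) For any $k$, the functor $f^*$ is not split.
\end{thm}

By Lemma \ref{l.red}, we again assume that $k$ is algebraically closed and $K=k(t)$. The statement does not involve $l$, so we are free to choose it.

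\subsection{A pencil on an abelian surface} In this section $k_0\subset k$ is a number field or a finite field, which we enlarge as needed. Choose an elliptic curve $E/k_0$ with complex multiplication if $p=0$, and ordinary if $p>0$. Take $l$ split in its imaginary quadratic field of endomorphisms. Then $H^1(E)=\chi\oplus\chi'$, where $\chi,\chi'$ are characters of $G_{k_0}$, $\chi\chi'=\Q_l(-1)$, and $\chi/\chi'$ has infinite order.

Let $\pi:\sX\to\P^1$ be a Lefschetz pencil on $A=E\times E$, with its base points blown up \cite[XVII]{sga7}. We have
\[H^2(\sX)=T\oplus T'\oplus\Q_l(-1)^{\oplus m},\qquad T=\chi^2,\quad T'=\chi'^2.\]
The lines $T$ and $T'$ are dual to each other. The three characters remain distinct on open subgroups. So every endomorphism of $h(\sX)$, over any extension of $k_0$, preserves $T$ and $T'$.

Let $U\subset\P^1$ be a dense affine open subset over which $\pi$ is smooth. On $U$ we have $R^1\pi_*\Q_l=H^1(A)\oplus\sV$. The sheaf $\sV$ is nonzero, since a very ample curve on $A$ has genus $>2$. Its geometric monodromy group is open in the symplectic group \cite[4.3.9, 4.4.1]{weil2}.

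Let $X$ be the generic fibre. The complement of the dual of $A$ in the Jacobian of $X$ defines a Chow motive $V=(X,q)$, a direct summand of $h^1(X)$, whose cohomology is the generic stalk of $\sV$. Shrinking $U$, we spread out $q$ to a relative projector. For a point $s$ of $U$ with values in a field, we get a morphism of Chow motives over that field
\[u_s=q_si_s^*:h(\sX)\to V_s.\]
It is homologically trivial, because $\sV$ has no geometric invariants.

\subsection{Abel--Jacobi invariants} I use the $l$-adic Abel--Jacobi map over finitely generated fields. It is defined by continuous \'etale cohomology, and commutes with correspondences and with extension of scalars \cite{cont}, \cite[\S 9]{mixed}. A homologically trivial morphism $\phi:h(\sX)\to V_s$ over such a field $k'$ has an invariant in $H^1(k',H^3(\sX\times X_s)(2))$. Let
\[\xi(\phi)\in H^1(k',\Hom(T,\sV_s))\]
be its component along $T$. If $\psi\in\End(h(\sX))$ acts on $T$ by the scalar $\lambda$, then $\xi(\phi\psi)=\lambda\xi(\phi)$.

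The $u_s$ are the fibres of one cycle on $\sX\times\sX_U$. The Leray spectral sequence of $\sX\times\sX_U\to U$ therefore gives a class $\xi_U\in H^1(U,\Hom(T,\sV))$ such that $s^*\xi_U=\xi(u_s)$ for all $s$.

\begin{lemma}\label{l.xi} The class $\xi_U$ is nonzero.
\end{lemma}

\begin{proof} Let $\bar U=U_{\bar k_0}$. Since $\bar U$ is an affine curve, there is an exact sequence
\[0\to \bigl(H^1(\bar U)\otimes H^1(A)\bigr)\oplus H^1(\bar U,\sV)\to H^2(\sX_U)\to\Q_l(-1).\]
The kernel of $H^2(\sX)\to H^2(\sX_U)$ is spanned by divisor classes, so $T$ injects into $H^2(\sX_U)$. It maps to zero in $\Q_l(-1)$. It also projects to zero in $H^1(\bar U)\otimes H^1(A)$, which has weight $3$. So it injects into $H^1(\bar U,\sV)$. Our cycle acts as restriction to $\sX_U$ followed by $q$, so this injection is the image of $\xi_U$ in $H^1(\bar U,\Hom(T,\sV))$.
\end{proof}

Thus $\xi_U$ defines a nonsplit extension $\sE$ of $T$ by $\sV$, as representations of $\pi_1(U)$. Define $\sE'$ in the same way from $T'$, and let $G$ be the image of $\pi_1(U)$ in $GL(\sE\oplus\sE')$. For $k_1/k_0$ finitely generated, call a point $s\in U(k_1)$ \emph{good} if the induced map $G_{k_1}\to G$ is surjective. The generic point is good.

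If $k$ is not algebraic over a finite field, there is also a good point with $k_1\subset k$. This is Serre's argument \cite[\S 10.6]{serre}. Take $k_1=k_0$ if $p=0$, and $k_1=k_0(x)$ with $x\in k$ transcendental if $p>0$. The field $k_1$ is Hilbertian and $\pi_1(U_{k_1})$ maps onto $G$. The Frattini subgroup of the compact $l$-adic Lie group $G$ is open. By Hilbert irreducibility there is an $s\in U(k_1)$ such that $G_{k_1}$ maps onto the Frattini quotient, hence onto $G$.

\begin{prop}\label{p.griff} Let $s\in U(k_1)$ be good, and let $\psi$ be an endomorphism of the Chow motive $h(\sX)$ over an extension of $k_1$. If $u_s\psi$ is algebraically trivial, then $\psi$ acts as zero on $T\oplus T'$.
\end{prop}

\begin{proof} By symmetry it suffices to treat $T$. Let $\psi$ act on it by $\lambda$. Over some finitely generated extension $k'$ of $k_1$, the cycle $u_s\psi$ is the image under a correspondence of a homologically trivial $0$-cycle on a smooth projective curve $C$, possibly disconnected. Hence $\lambda\xi(u_s)$ lies in the image of the map induced on $H^1(k',-)$ by a $G_{k'}$-equivariant map
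\[\mu:H^1(C)(1)\to\Hom(T,\sV_s)=\chi'^2\otimes\sV_s(2).\]
The image of $G_{k'}$ in $G$ is open. So the target of $\mu$ is irreducible. Also $\xi(u_s)\ne0$ over $k'$, because a nonsplit extension of $\Q_l$-representations stays nonsplit on a subgroup of finite index. It is therefore enough to show that $\mu$ is not surjective.

Choose a closed point of a model of $k'$, of residue characteristic different from $l$, where all our data have good reduction and $E$ is ordinary. For $p=0$, take the residue characteristic large and split in the field of complex multiplication. Let $N$ be the cardinality of the residue field, and $\varpi$ the value of $\chi'$ on the geometric Frobenius. If $\mu$ were surjective, then for every Frobenius eigenvalue $\beta$ on $\sV_s$ the number $\varpi^2\beta/N$ would be an eigenvalue on $H^1(C)$, hence an algebraic integer.

Since the reduction of $E$ is ordinary, there is a valuation $v$ of $\bar\Q$ with $v(N)>0$ and $v(\varpi)=0$. The eigenvalues on $\sV_s$ are permuted by $\beta\mapsto N/\beta$, so one of them satisfies $v(\beta)\le v(N)/2$. Then $v(\varpi^2\beta/N)<0$, a contradiction.
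\end{proof}

\subsection{End of the proof} Let $u=qj^*:h(\sX)_K\to V$. By Lemma \ref{l.spread}, every morphism $N_K\to V$ has the form $u\phi_K$.

\begin{proof}[Proof of Theorem \ref{t.alg}] a) Choose a good point $s\in U(k)$. Let $\sC\subset\Mot_\sim(k)$ be any full subcategory containing $h(\sX)$ and $h(X_s)(-1)$. I claim that $N\mapsto\Hom(N_K,V)$ is not representable on $\sC$.

Otherwise, let $e$ be given by Lemma \ref{l.proj}, and lift it to a Chow correspondence. We have $u(1-e)\sim0$. By Proposition \ref{p.griff} at the generic point, $e$ is the identity on $T\oplus T'$. By duality, so is $e^t$. On the other hand $u\,i_{s*}=0$, because $X_s$ is disjoint from the generic fibre. Hence $ei_{s*}\sim0$, and by transposition $u_se^t\sim0$. By Proposition \ref{p.griff} at $s$, $e^t$ is zero on $T\oplus T'$. This contradiction proves the claim.

Taking $\sC=\Mot_\sim(k)$ or $\Mot_\sim^\eff(k)$ excludes the right adjoints, and by duality the left adjoint on $\Mot_\sim$. Finally, take for $\sC$ the motives $N$ such that $N^\vee(-2)$ is effective. The claim then says that the left adjoint on $\Mot_\sim^\eff$ is not defined at the effective motive $V^\vee(-2)$.

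b) If $f^*$ were split, $u$ would factor through a constant direct summand of $V$. This summand has no cohomology, since $\sV$ has no geometric invariants. The endomorphisms of the Chow motive $V$ are those of an abelian variety up to isogeny, so they act faithfully on $H(V)$. The summand is therefore zero, and $u\sim0$. This contradicts Proposition \ref{p.griff} at the generic point, with $\psi=1$.
\end{proof}

\begin{rem}\label{r.finite} Let $k$ be algebraic over a finite field. Beilinson's conjecture predicts that $\sim$ is numerical equivalence over $k$. If so, the adjoints exist for every finitely generated $K/k$. Indeed, construct $\sX$ and $u:h(\sX)_K\to h(X)$ as for Proposition \ref{p.fix}. Push-forward along $X'\to X$ is surjective on rational Chow groups, also after taking a product with any variety. So $N\mapsto\Hom(N_K,h(X))$ is a quotient of $\Hom(-,h(\sX))$. On the semisimple category of numerical motives, such a quotient is representable \cite[Lemme 5.2]{kahn}.
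\end{rem}

\begin{thebibliography}{SGA7}
\bibitem{andre} Y. Andr\'e, {\it Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES {\bf 83} (1996), 5--49.
\bibitem{andre2} Y. Andr\'e, {\it D\'eformation et sp\'ecialisation de cycles motiv\'es}, J. Inst. Math. Jussieu {\bf 5} (2006), 563--603.
\bibitem{abv} J. Ayoub, L. Barbieri-Viale, {\it $1$-motivic sheaves and the Albanese functor}, J. Pure Appl. Algebra {\bf 213} (2009), 809--839.
\bibitem{bbd} A. Beilinson, J. Bernstein, P. Deligne, {\it Faisceaux pervers}, Ast\'erisque {\bf 100} (1982).
\bibitem{dcm} M. A. de Cataldo, L. Migliorini, {\it The Hodge theory of algebraic maps}, Ann. Sci. \'Ec. Norm. Sup. {\bf 38} (2005), 693--750.
\bibitem{hodge3} P. Deligne, {\it Th\'eorie de Hodge, III}, Publ. Math. IH\'ES {\bf 44} (1974), 5--77.
\bibitem{weil2} P. Deligne, {\it La conjecture de Weil, II}, Publ. Math. IH\'ES {\bf 52} (1980), 137--252.
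\bibitem{tens} P. Deligne, {\it Cat\'egories tensorielles}, Mosc. Math. J. {\bf 2} (2002), 227--248.
\bibitem{cont} U. Jannsen, {\it Continuous \'etale cohomology}, Math. Ann. {\bf 280} (1988), 207--245.
\bibitem{mixed} U. Jannsen, Mixed motives and algebraic $K$-theory, Lect. Notes in Math. {\bf 1400}, Springer, 1990.
\bibitem{jannsen} U. Jannsen, {\it Motives, numerical equivalence, and semi-simplicity}, Invent. Math. {\bf 107} (1992), 447--452.
\bibitem{dj} A. J. de Jong, {\it Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES {\bf 83} (1996), 51--93.
\bibitem{kahn} B. Kahn, {\it Motifs et adjoints}, arXiv:1506.08386, version of 7 March 2017.
\bibitem{ks} B. Kahn, R. Sujatha, {\it Birational motives, I: pure birational motives}, Ann. $K$-Theory {\bf 1} (2016), 379--440.
\bibitem{kimura} S.-I. Kimura, {\it Chow groups are finite dimensional, in some sense}, Math. Ann. {\bf 331} (2005), 173--201.
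\bibitem{kleiman} S. Kleiman, {\it Algebraic cycles and the Weil conjectures}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 359--386.
\bibitem{liu} L. Liu, {\it Chow trace of $1$-motives and the Lang--N\'eron groups}, arXiv:2404.13200.
\bibitem{milne} J. S. Milne, {\it Grothendieck's standard conjecture of Lefschetz type over finite fields}, arXiv:2011.06563.
\bibitem{osullivan} P. O'Sullivan, {\it Super Tannakian hulls}, preprint, 2020.
\bibitem{ramon} J. J. Ram\'on Mar\'{\i}, {\it On the Lefschetz standard conjecture}, arXiv:math/0703005.
\bibitem{serre} J.-P. Serre, Lectures on the Mordell--Weil theorem, Vieweg, 1989.
\bibitem{totaro} B. Totaro, {\it Adjoint functors on the derived category of motives}, arXiv:1502.05079.
\bibitem{voisin} C. Voisin, {\it The generalized Hodge and Bloch conjectures are equivalent for general complete intersections}, Ann. Sci. \'Ec. Norm. Sup. {\bf 46} (2013), 449--475.
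\bibitem[SGA7]{sga7} P. Deligne, N. Katz, Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA7), II, Lect. Notes in Math. {\bf 340}, Springer, 1973.
\end{thebibliography}
\end{document}
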